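\documentclass{amsart}

\usepackage{amssymb,amscd,amsthm}

\def\co{\colon\thinspace}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\M}{{\widetilde{M}}}
\newcommand{\ti}{{\widetilde{\imath}}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{nota}{Notation}

\begin{document}
\title[Chern classes of blow-ups]{A short proof of the formula for the Chern
classes of symplectic and complex blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Geiges and Pasquotto that
Porteous' formula for the Chern classes of a blow-up is valid in the
integral cohomology of symplectic and complex manifolds. The formula for
the blow-up of $M$ along $N$ is the restriction of an identity on the
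blow-up of $M\times\C$ along $N\times\{0\}$. There it suffices to check
it on the exceptional divisor and on $M\times\{1\}$. Neither the
{\em formule clef\/} nor $K$-theory is needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a symplectic or complex manifold, and $N$ a compact submanifold
of the same kind, with normal bundle~$E$. Replacing $N$ by the
projectivisation $\PP(E)$ produces the blow-up~$\M$, which is again
symplectic or complex. The blow-up formula (Theorem~\ref{thm:blow-up})
expresses the Chern classes of $\M$ through those of $M$, $N$ and~$E$.

For algebraic varieties, Porteous~\cite{port60} derived the formula from
the Riemann--Roch theorem, see also \cite[Section~15.4]{fult84}. Lascu and
Scott~\cite{lasc78} obtained it from Grothendieck's {\em formule clef},
using Mumford's idea of blowing up $M\times\PP^1$ along~$N$.
Aluffi~\cite{aluf10} has given further algebraic proofs. Two of these are
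very short: one is confined to complete intersections, and the other
rests on MacPherson's theory of Chern classes of singular varieties.

The formula for symplectic and complex manifolds is due to Geiges and
Pasquotto~\cite{gepa07}, who establish a topological {\em formule clef\/}
and then follow Lascu and Scott. A simpler route was found by
Duan~\cite{duan13}, cf.\ also~\cite{duli09}. He determines the clutching
function of $T\M$, reads off the difference between $T\M$ and the pull-back
of $TM$ in relative $K$-theory, computes its Chern class on a Thom space,
and concludes with the help of a presentation of the ring $H^*(\M)$.

In this note we keep Mumford's idea, but take the product with $\C$ in
place of~$\PP^1$. Since $\C$ is contractible, the exact sequence of a pair
shows that a cohomology class on the blow-up $X$ of $M\times\C$ is zero
as soon as it vanishes on the exceptional divisor and on $M\times\{1\}$
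(Lemma~\ref{lem:detect}). We write down a single class on~$X$, see
equation~(\ref{eqn:lambda}), which passes both tests and restricts on
$\M\subset X$ to the difference of the two sides of the blow-up formula.
That is the whole proof. It uses the formal properties of Thom and Chern
classes and the tangent bundle of a projective bundle. It needs no
{\em formule clef}, no weak form of the formula, no clutching functions or
$K$-theory, and no knowledge of the cohomology of $\PP(E)$ or~$\M$.

The space $X$ is the deformation to the normal cone
\cite[Chapter~5]{fult84}, taken over the affine line. A close relative of
Lemma~\ref{lem:detect} occurs in Panin's proof of the Riemann--Roch
theorem~\cite{pani04}, see \cite[Section~2]{nava17}. There a class on $X$
is tested on the exceptional divisor and on the complement of
$N\times\C$, and the conclusion is drawn on $M\times\{1\}$.

\section{The symplectic blow-up and its Chern classes}
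\label{section:symp}
Throughout, manifolds have no boundary, $N$ is compact of real codimension
$2r>0$, and cohomology has integer coefficients. The manifold $M$ may be
noncompact. We write $p\co\PP(E)\to N$ for the bundle of complex lines
in~$E$, and $l\subset p^*E$ for the tautological line bundle. In both the
complex and the symplectic case there is a blow-up diagram
\begin{equation}
\label{diag:blow-up}
\begin{CD}
\PP(E) @>{\ti}>> \M\\
@V{p}VV @VV{f}V\\
N @>>> M,
\end{CD}
\end{equation}
in which $f$ is proper and maps $\M-\PP(E)$ diffeomorphically onto $M-N$.
For complex manifolds this is the usual holomorphic blow-up. The rest of
this section serves only to fix the almost complex structures in the
symplectic case.

Let $\omega$ be the symplectic form of~$M$. We take $E$ to be the
$\omega$-orthogonal complement of $TN$, with a tame complex structure.
Identify a neighbourhood $W$ of $N$ with a neighbourhood of the zero section
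in~$E$, compatibly with the splitting $TM|_N=TN\oplus E$. Then $\M$ is
obtained by gluing $\varphi^{-1}(W)$ to $M-N$ via the natural map
$\varphi\co l\to E$. The symplectic forms on $\M$ constructed by
McDuff~\cite{md84}, cf.\ \cite[Section~2]{gepa07}, have the shape
\[ \widetilde{\omega}_{\varepsilon}=f^*\omega+\varepsilon\theta ,\qquad
0<\varepsilon\leq\overline{\varepsilon},\]
where $\theta$ is a closed $2$-form with compact support that restricts to a
Fubini--Study form on each fibre of~$p$. The Chern classes of $\M$ are
those of any almost complex structure tamed
by~$\widetilde{\omega}_{\varepsilon}$. By homotopy invariance they do not
depend on~$\varepsilon$.

Choose a tame almost complex structure $J_N$ on $N$ and a complex linear
connection on~$E$. Each of the bundles $E$, $\PP(E)$ and $l$ over $N$
then carries a {\em model structure}: the almost complex structure given by
$J_N$ on the horizontal spaces and by the standard complex structure on the
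fibres. The maps $\PP(E)\subset l\to E$ and the projections to $N$ are
pseudoholomorphic, since they respect horizontal lifts and are holomorphic
on fibres.

The next lemma is implicit in \cite[Section~4]{gepa07}, see also
\cite[Corollary~2.4]{duan13}. Its proof is the familiar compactness argument
of Thurston, cf.\ \cite[Section~6.1]{mcsa98}.

\begin{lem}
\label{lem:J}
There is an $\omega$-tame almost complex structure $J$ on $M$ that equals
the model structure near~$N$. It lifts to an almost complex structure
$\widetilde{J}$ on~$\M$, which is tamed by
$\widetilde{\omega}_{\varepsilon}$ for small~$\varepsilon$.
\end{lem}

\begin{proof}
Along $N$, the model structure of $E$ is an $\omega$-orthogonal sum of tame
structures, so it is tame near~$N$. The tame complex structures on a
symplectic vector space form a contractible space
\cite[Section~2.5]{mcsa98}, so we can extend it from a small neighbourhood
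of $N$ to a tame $J$ on~$M$. Define $\widetilde{J}$ as $J$ on $\M-\PP(E)$
and as the model structure of $l$ near~$\PP(E)$.

Consider the functions
\[ a(v)=f^*\omega(v,\widetilde{J}v)=\omega(Tf(v),J\,Tf(v)),\qquad
b(v)=\theta(v,\widetilde{J}v)\]
on the unit tangent bundle of~$\M$, for some Riemannian metric. We have
$a(v)\geq 0$, with equality only if $v\in\ker Tf$. In that case $v$ is
tangent to a fibre of~$p$, so $b(v)>0$. Over the support of~$\theta$,
therefore, $b$ is bounded and $a$ is bounded away from zero on the compact
set $\{b\leq 0\}$. Elsewhere $b=0$ and $a>0$. Hence $a+\varepsilon b>0$
for small $\varepsilon>0$.
\end{proof}

From now on, $M$ and $\M$ carry the structures $J$ and~$\widetilde{J}$.

\section{The blow-up diagram of $M\times\C$}
\label{section:X}
Regard $N$ as the submanifold $N\times\{0\}$ of $M\times\C$, with normal
bundle $E\oplus\C$. Blowing it up gives the diagram
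\[ \begin{CD}
D:=\PP(E\oplus\C) @>{j}>> X\\
@V{\pi}VV @VV{F}V\\
N @>>> M\times\C .
\end{CD} \]
Let $L$ be the tautological line bundle over~$D$. In the symplectic case we
use the neighbourhood $W\times\C\subset E\oplus\C$ and the trivial
connection on the summand~$\C$. The model structure of $E\oplus\C$ then
agrees near $N$ with the product structure of $M\times\C$, so the latter
lifts to~$X$, as the model structure of $L$ near~$D$. No symplectic form on
$X$ is required.

The blow-up of $\C^r\times\C$ at the origin is the tautological bundle over
$\C P^r$. Its exceptional divisor is the zero section, and its restriction
to the hyperplane $\C P^{r-1}$ is the blow-up of~$\C^r$. Near~$D$, the
manifold $X$ is locally the product of this picture with an open subset
of~$N$ (complex case), or the bundle over $N$ with this fibre and the model
structure (symplectic case). In either case we read off the following.

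\begin{itemize}
\item[(a)] The map $F$ is proper and pseudoholomorphic. It sends $D$ onto
$N$, and $X-D$ diffeomorphically onto $(M\times\C)-N$.
\item[(b)] There is an embedding $s\co\M\to X$ with $F\circ s=(f,0)$. Both
$\M$ and $D$ are almost complex submanifolds of real codimension~$2$,
closed as subsets of~$X$. They meet transversely in~$\PP(E)$, where $L$
restricts to~$l$.
\item[(c)] The normal bundle of $D$ is~$L$. The projection $\pi$ is
pseudoholomorphic, and its fibres carry the standard complex structure.
\end{itemize}

The tangent bundle along the fibres of $\pi$ is
$\Hom(L,(\pi^*E\oplus\C)/L)$, cf.\ \cite[p.~281]{botu82}. Adding the trivial
bundle $\Hom(L,L)$ to it gives $(\pi^*E\oplus\C)\otimes L^*$. So (c) yields
an isomorphism of smooth complex vector bundles
\[ TX|_D\oplus\C\;\cong\;
\pi^*TN\oplus(\pi^*E\otimes L^*)\oplus L^*\oplus L.\]
Put $\zeta=c_1(L^*)$, and write $c$ for the total Chern class of a bundle or
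manifold. The Whitney formula and the formula for the tensor product with a
line bundle \cite[(21.10)]{botu82} give
\begin{equation}
\label{eqn:cD}
c(X)|_D=\pi^*c(N)\,(1+\zeta)(1-\zeta)
\sum_{i=0}^r\pi^*c_i(E)(1+\zeta)^{r-i}.
\end{equation}

\section{A cohomological lemma}
We first recall the shriek homomorphism. Let $k\co Z\to Y$ be the inclusion
of a submanifold, closed as a subset, whose normal bundle $\nu$ is a complex
line bundle. Let $U$ be a tubular neighbourhood and $\tau\in H^2(U,U-Z)$ the
Thom class, that is, the unique class that restricts to the positive
generator on each small disc transverse to~$Z$. Then $k^!$ is the
composition
\[ H^q(Z)\cong H^q(U)\stackrel{\cup\tau}{\longrightarrow}H^{q+2}(U,U-Z)
\cong H^{q+2}(Y,Y-Z)\longrightarrow H^{q+2}(Y).\]
If $Y$ is closed and oriented, this is the map Poincar\'e dual to~$k_*$,
see \cite[Section~VI.11]{bred93}, which is the definition used
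in~\cite{gepa07}.

Three standard rules follow directly from this description.
\begin{itemize}
\item[(S1)] $k^!(y)|_Z=y\,c_1(\nu)$, because $\tau$ restricts on $Z$ to the
Euler class $c_1(\nu)$.
\item[(S2)] If a submanifold $Y_0\subset Y$ is transverse to~$Z$, and $k_0$
is the inclusion of $Z_0=Z\cap Y_0$ in~$Y_0$, then
$k^!(y)|_{Y_0}=k_0^!(y|_{Z_0})$. Indeed, a disc in $Y_0$ transverse to $Z_0$
is transverse to $Z$ in~$Y$, so $\tau$ restricts to the Thom class of~$Z_0$.
In particular, $k^!(y)$ vanishes on $Y-Z$.
\item[(S3)] If $Z$ is the transverse zero set of a section of a complex line
bundle~$\Lambda$, with the induced normal orientation, then
$k^!(1)=c_1(\Lambda)$. Indeed, as in (S2) the section pulls the Thom class
of $\Lambda$ back to $k^!(1)$, and it is homotopic to the zero section.
\end{itemize}

Now we return to the manifold~$X$, and set $M_1=F^{-1}(M\times\{1\})$.

\begin{lem}
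\label{lem:detect}
A class $\lambda\in H^*(X)$ that vanishes on $D$ and on $M_1$ is zero.
\end{lem}

\begin{proof}
Being proper and surjective, $F$ is a quotient map, so by (a) it induces a
homeomorphism $X/D\to(M\times\C)/N$. Since $D$ and $N$ have tubular
neighbourhoods, the reduced cohomology of these quotients is the cohomology
of the corresponding pairs, cf.\ \cite[Proposition~2.22]{hatc02}. Thus
\[ F^*\co H^*(M\times\C,N)\longrightarrow H^*(X,D)\]
is an isomorphism. As $\lambda|_D=0$, the class $\lambda$ comes from
$H^*(X,D)$, and hence $\lambda=F^*\mu$ for some $\mu\in H^*(M\times\C)$. But
$F|_{M_1}\co M_1\to M\times\C$ is a homotopy equivalence, so
$\lambda|_{M_1}=0$ forces $\mu=0$.
\end{proof}

\begin{rem}
The lemma is false with $S^2$ in place of~$\C$: for closed~$M$, any nonzero
class of top degree is a counterexample.
\end{rem}

\section{The blow-up formula}
Define a polynomial $\Phi$ with coefficients in $H^*(N)$ by
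\begin{equation}
\label{eqn:Phi}
t\,\Phi(t)=c(N)\left(\sum_{i=0}^r c_i(E)(1+t)^{r-i}(1-t)-c(E)\right);
\end{equation}
this is possible because the right-hand side vanishes at $t=0$. When we
evaluate $\Phi$ on a class in the cohomology of $\PP(E)$ or~$D$, the
coefficients are pulled back by $p$ or~$\pi$, respectively. The division by
$\xi$ in the theorem is this formal one, so the term in square brackets
is~$\Phi(\xi)$.

\begin{thm}[Blow-up formula \cite{gepa07}]
\label{thm:blow-up}
Let $M$ be a symplectic or complex manifold, and $\M$ its blow-up along a
compact symplectic or complex submanifold $N$ whose normal bundle $E$ has
complex rank~$r$. Set $\xi=c_1(l^*)\in H^2(\PP(E))$. Then, with the maps of
diagram~(\ref{diag:blow-up}), the identity
\[ c(\M)-f^*c(M)=-\ti^{\,!}
\left[ p^*c(N)\cdot\frac{1}{\xi}\left(
\sum_{i=0}^r p^*c_i(E)(1+\xi)^{r-i}(1-\xi)-p^*c(E)\right)\right] \]
holds in $H^*(\M;\Z)$.
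\end{thm}

\begin{proof}
Let $\eta=s^!(1)\in H^2(X)$ be the class dual to~$\M$. It is nilpotent, so
we may define
\begin{equation}
\label{eqn:lambda}
\lambda=\frac{c(X)}{1+\eta}-F^*c(M\times\C)+j^!\Phi(\zeta)\in H^*(X).
\end{equation}
We restrict this class to $M_1$, $D$ and $\M$ in turn.

\vspace{1mm}

{\em Restriction to $M_1$.} This submanifold misses $\M$ and~$D$, so $\eta$
and $j^!\Phi(\zeta)$ vanish on it by~(S2). By~(a), the classes $c(X)$ and
$F^*c(M\times\C)$ agree on~$M_1$. Hence $\lambda|_{M_1}=0$.

\vspace{1mm}

{\em Restriction to $D$.} The intersection $\M\cap D=\PP(E)$ is the
transverse zero set of the fibrewise holomorphic section of $L^*$ given by
the projection $L\subset\pi^*E\oplus\C\to\C$. So $\eta|_D=\zeta$ by (b),
(S2) and~(S3), and the denominator in (\ref{eqn:lambda}) cancels the factor
$1+\zeta$ in~(\ref{eqn:cD}). Moreover, $F^*c(M\times\C)$ restricts to
$\pi^*(c(N)c(E))$. By~(\ref{eqn:Phi}), the first two terms of $\lambda$
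together therefore restrict to $\zeta\,\Phi(\zeta)$. By (c) and~(S1), the
third restricts to $c_1(L)\Phi(\zeta)=-\zeta\,\Phi(\zeta)$. Hence
$\lambda|_D=0$.

\vspace{1mm}

Lemma~\ref{lem:detect} now shows that $\lambda=0$.

\vspace{1mm}

{\em Restriction to $\M$.} By~(S1), the class $1+\eta$ restricts to the total
Chern class of the normal bundle of $\M$ in~$X$. So the first term of
$\lambda$ restricts to~$c(\M)$. By~(b), the class $F^*c(M\times\C)$
restricts to $f^*c(M)$, and by (b) and (S2) the third term restricts to
$\ti^{\,!}\Phi(\xi)$. Thus
\[ 0=\lambda|_{\M}=c(\M)-f^*c(M)+\ti^{\,!}\Phi(\xi).\qedhere\]
\end{proof}

\begin{rems}
(1) The version for Stiefel--Whitney classes of real blow-ups, also noted
in~\cite{gepa07}, has the same proof. Here $r$ is the real codimension of
$N$, the manifold $X$ is the real blow-up of $M\times\R$, coefficients are
taken in~$\Z_2$, and no almost complex structures are needed.

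(2) The class (\ref{eqn:lambda}) also gives Porteous' formula in the Chow
ring $A^*$ of smooth varieties, if Lemma~\ref{lem:detect} is replaced as
follows. On $X-D$, the divisor $\M$ is cut out by the coordinate on the
affine line, so $\lambda$ vanishes on all of $X-D$. Hence
$\lambda=j_*\gamma$ for some $\gamma\in A^*(D)$, by
\cite[Proposition~1.8]{fult84}, and $\lambda|_D=0$ means $\zeta\gamma=0$.
With $R(t)=\sum_i c_i(E)t^{r-i}$ one has $A^*(D)=A^*(N)[t]/(tR)$ and
$A^*(\PP(E))=A^*(N)[t]/(R)$, see \cite[Example~8.3.4]{fult84}. So $\gamma$
is a multiple of $R(\zeta)$ and vanishes on~$\PP(E)$. By transversality,
$\lambda|_{\M}=0$.
\end{rems}

\section{Special cases}
We close with two checks on the signs.

\vspace{1mm}

(1) {\em The first two Chern classes.} Giving $t$ degree~$2$, we have
\[ \Phi(t)=(r-1)+\Bigl((r-1)c_1(N)+(r-2)c_1(E)+\tfrac{1}{2}r(r-3)\,t\Bigr)
+\ldots\]
up to terms of degree at least~$4$. Therefore
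\begin{align*}
c_1(\M)&=f^*c_1(M)-(r-1)\,\ti^{\,!}(1),\\
c_2(\M)&=f^*c_2(M)-\ti^{\,!}\Bigl((r-1)p^*c_1(N)+(r-2)p^*c_1(E)
+\tfrac{1}{2}r(r-3)\,\xi\Bigr).
\end{align*}
The first line is the classical formula for the canonical class. For $r=2$
the second reads $c_2(\M)=f^*c_2(M)-\ti^{\,!}(p^*c_1(N)-\xi)$, as in
\cite[Section~8]{gepa07}.

\vspace{1mm}

(2) {\em The Euler characteristic of a point blow-up.} If $N$ is a point in
a closed manifold~$M$, the coefficient of $t^{r-1}$ in $\Phi$ is $1-r$, and
$\ti^{\,!}(\xi^{r-1})$ evaluates to $1$ on~$[\M]$. So
$\chi(\M)=\chi(M)+r-1$, as it must be when a point is replaced
by~$\C P^{r-1}$.

\end{document}
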